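# Equalized jumps and concave majorants: a proof of the De Vylder–Goovaerts conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Place finitely many positive jumps of prescribed sizes at independent uniform times. We show that the probability that the resulting path stays below a concave boundary is a Schur-concave function of the jump sizes. For linear boundaries this proves the conjecture of De Vylder and Goovaerts that replacing the claims of a risk process by their average cannot increase the finite-time ruin probability, and we find all cases of equality for given claims. More generally, we determine exactly when one bridge with exchangeable increments and no negative jumps is no more likely than another to cross each concave boundary. The proofs rest on a law-preserving rearrangement of the path at a first passage time and an independent uniform time.

*MSC2020:* 60G09, 60E15, 91G05.

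## 1. Introduction

We compare the boundary crossing probabilities of processes with exchangeable increments and no negative jumps. The question comes from risk theory. De Vylder and Goovaerts (2000) replaced each claim occurring before a fixed horizon by the average of all such claims, and conjectured on numerical grounds that this never increases the probability of ruin before that horizon. With no initial reserve the two probabilities coincide, by the ballot theorem of Takács (1967). Robert (2014) proved the inequality after integration over the initial reserve, and Ankirchner, Blanchet-Scalliet and Kazi-Tani (2019) proved it for the diffusion limits of the two models. Kim, Kim and Kim (2021) proposed a stronger conjecture and gave sufficient conditions for both. As far as we know, the conjecture itself has remained open. We prove it for every partial equalization of the claims and every concave premium income.

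The method has a counterpart in the study of convex minorants. Pitman and Uribe Bravo (2012), building on Abramson and Pitman (2011), cut a Lévy path at an independent uniform time and at two times determined by the path. They showed that the fragments can be reordered without changing the law. Angtuncio Hernández and Uribe Bravo (2020) extended this to exchangeable increments. We state our rearrangement in a similar form, with a first passage time in place of the vertices of the convex minorant. The resulting transformation is different from theirs, and we prove its invariance directly.

### 1.1. Statement of results

Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. For $x\in[0,\infty)^n$ put

$$X^x_t=\sum_{i=1}^n x_i\mathbf 1_{U_i\le t},\qquad 0\le t\le1 .$$

Boundaries $g:[0,1]\to\mathbb R$ will satisfy the following hypothesis.

**(C)** The function $g$ is continuous and concave.

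Our object of study is

$$Q_g(x)=\mathbb P\big(X^x_t\le g(t)\text{ for all }t\in[0,1]\big).$$

Under (C), this is also the probability that the concave majorant of $X^x$ lies below $g$.

For nonnegative sequences tending to zero, with finite vectors padded by zeros, write $x\prec_w y$ if

$$\sum_i(x_i-u)^+\le\sum_i(y_i-u)^+\qquad\text{for all }u>0 .$$

Equivalently, for every $k$, the $k$ largest entries of $x$ have a sum no greater than the $k$ largest entries of $y$. Finite vectors satisfy $x\prec y$ ($x$ is *majorized* by $y$) if in addition they have the same sum.

**Theorem 1.** *Under (C), if $x\prec y$ then $Q_g(x)\ge Q_g(y)$.*

In the *homogeneous risk model* on $[0,1]$ there is a random number $N$ of claims. Given $N=n$, the claim times are the order statistics of $n$ independent uniform variables, and the claim amounts $\xi_1,\dots,\xi_n\ge0$ are exchangeable and independent of the times. The compound Poisson model is a special case. Let $p(t)$ be the premium received by time $t$, and let $\Psi(u)$ be the probability that the accumulated claims exceed $u+p(t)$ for some $t\le1$. Let $\overline\Psi(u)$ be the same probability when every $\xi_i$ is replaced by $(\xi_1+\dots+\xi_N)/N$.

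**Corollary 1.** *If $p$ satisfies (C), then $\overline\Psi(u)\le\Psi(u)$ for all $u\geq0$.*

The De Vylder–Goovaerts conjecture is the case $p(t)=ct$. For such boundaries we can say exactly when equalization makes a difference. Let $\bar x$ be the constant vector with the same length and sum as $x$.

**Theorem 2.** *Let $g(t)=u+ct$ with $u\ge0$ and $c>0$. Let $x$ be a nonconstant vector with sum $s$ and smallest entry $m$. Then $Q_g(\bar x)>Q_g(x)$ if and only if*

$$s<u+c\qquad\text{and}\qquad m<u<s-m .$$

Theorem 1 also applies to the empirical distribution function $F_n$ of $U_1,\dots,U_n$.

**Corollary 2.** *Assume (C). If $x$ is a probability vector of length $n$ with entries at most $1/k$, where $k\geq 1$ is an integer, then*

$$\mathbb P(F_k\le g)\le Q_g(x)\le\mathbb P(F_n\le g).$$

*In particular, $\mathbb P(F_n\le g)$ is nondecreasing in $n$.*

We next allow infinitely many jumps and a Brownian part. Let $\sigma\ge0$, let $\beta_1\ge\beta_2\ge\dots\ge0$ satisfy $\sum\beta_i^2<\infty$, and let $B^\circ$ be a Brownian bridge independent of $(U_i)$. Set

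$$B^{\sigma,\beta}_t=\sigma B^\circ_t+\sum_i\beta_i(\mathbf 1_{U_i\le t}-t).$$

By Kallenberg (1973), the series converges uniformly in probability. Moreover, every càdlàg process on $[0,1]$ that starts at $0$, has exchangeable increments and has no negative jumps is a mixture of processes $\alpha t+B^{\sigma,\beta}_t$.

**Theorem 3.** *The following are equivalent.*

1. *$\sigma\le\sigma'$ and $\beta\prec_w\beta'$.*
2. *$\mathbb P(B^{\sigma,\beta}\le g)\ge\mathbb P(B^{\sigma',\beta'}\le g)$ for every $g$ satisfying (C).*
3. *The inequality in 2 holds for every $g(t)=u+ct$ with $u,c>0$.*

**Corollary 3.** *Corollary 1 remains true if an independent Lévy process without negative jumps, such as a Brownian motion, is added to the accumulated claims in both models.*

All of these results come from one path transformation. Fix $\ell>0$ and a continuous convex function $h$ on $[0,\ell]$ with $h(0)=0$. Let $I$ be a finite set and

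$$Z_r=\sum_{i\in I}x_i\mathbf 1_{U_i\le r},\qquad 0\le r\le\ell,$$

where $x_i\geq0$ and the $U_i$ are now independent and uniform on $(0,\ell)$. Fix $\eta\ge0$. For $0\le v<\ell$ define

$$T_v=\inf\{r\in[0,\ell-v]:h(r)-(Z_{v+r}-Z_v)>\eta\}\wedge(\ell-v),$$

and write $T=T_0$. On the event $\{v+T<\ell\}$, exchange the fragment of $Z$ on $[0,T]$ with the fragment of length $v$ that follows it:

$$Z^v_r=\begin{cases}Z_{T+r}-Z_T,&0\le r\le v,\\ Z_{T+v}-Z_T+Z_{r-v},&v\le r\le v+T,\\ Z_r,&v+T\le r\le\ell .\end{cases}\tag{1}$$

**Theorem 4.** *Let $V$ be uniform on $(0,\ell)$ and independent of $Z$. For every nonnegative measurable $F$,*

$$\mathbb E\big[F(V,Z^V);\,V+T<\ell\big]=\mathbb E\big[F(V,Z);\,V+T_V<\ell\big].$$

Section 2 collects what we need about time reversal and first passage. Section 3 deduces Corollaries 1 and 2 and gives two examples that mark the limits of Theorem 1. In Section 4 we prove Theorem 4 and derive from it a concavity property of passage times. This yields Theorems 1 and 2 in Section 5. Section 6 contains the proofs of Theorem 3 and Corollary 3.

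## 2. Basic properties of the reversed process

### 2.1. Time reversal

Assume (C), let $x$ have sum $s$, and put

$$h(r)=g(1)-g(1-r),\qquad a=g(1)-s .\tag{2}$$

Then $h$ is continuous and convex, and $h(0)=0$. Since $g$ is continuous and there is no jump at $1$, we have $X^x\le g$ on $[0,1]$ if and only if $X^x_{t-}\le g(t)$ for all $t$, where $X^x_{0-}=0$. The process $r\mapsto s-X^x_{(1-r)-}$ has the law of $X^x$. Hence we have the usual duality

$$Q_g(x)=\mathbb P\big(h(r)-X^x_r\le a\text{ for all }r\in[0,1]\big).\tag{3}$$

### 2.2. First passage

In the setting of Theorem 4, put

$$Y=h-Z,\qquad M=\sup_{[0,\ell]}Y,\qquad\theta_z=\inf\{r:Y_r>z\}\wedge\ell\quad(z\ge0).$$

Thus $T=\theta_\eta$. Fix $z\ge0$. For $A\subset I$ write $x_A=\sum_{i\in A}x_i$. By convexity, $\{r:h(r)\le z+x_A\}$ is an interval $[0,t_A]$. Define

$$\Omega_A=\{U_i<t_A\text{ for }i\in A,\ \ U_i>t_A\text{ for }i\notin A,\ \ Y\le z\text{ on }[0,t_A]\}.$$

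**Proposition 1.**

1. *Up to a null set, $\{\theta_z<\ell\}$ is the disjoint union of the events $\Omega_A$ with $t_A<\ell$. On such an event, $\theta_z=t_A$ and $Y_{\theta_z}=z$.*
2. *Conditionally on such an $\Omega_A$ and on $(U_i,i\in A)$, the process $\widetilde Y_r=Y_{t_A+r}-z$ is of the same form as $Y$. Its horizon is $\ell-t_A$, its convex function is $h(t_A+\cdot)-h(t_A)$, and its jumps are $(x_i,i\notin A)$.*

*Proof.* Discard the null event on which some $U_i$ equals some $t_A$. The rest of the argument for part 1 is pathwise.

Suppose that $\Omega_A$ occurs and $t_A<\ell$. Then $h(t_A)=z+x_A$. For $r$ slightly larger than $t_A$ we have $Y_r=h(r)-x_A>z$. So $\theta_z=t_A$, $Y_{\theta_z}=z$ and $A=\{i:U_i<\theta_z\}$. The last equality shows that these events are disjoint.

Conversely, suppose that $\theta_z<\ell$, and let $A=\{i:U_i\le\theta_z\}$. Since $Y$ is right-continuous and has no positive jumps, $Y_{\theta_z}=z$. Thus $h(\theta_z)=z+x_A$. Also $h(r)>z+x_A$ for some $r$ arbitrarily close to $\theta_z$ on the right. Therefore $\theta_z=t_A<\ell$, and $\Omega_A$ occurs.

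For part 2, note that $\Omega_A$ is the intersection of an event depending only on $(U_i,i\in A)$ with the event $\{U_i>t_A\text{ for }i\notin A\}$. So the remaining times are conditionally independent and uniform on $(t_A,\ell)$. ∎

## 3. Examples

### 3.1. Risk processes

*Proof of Corollary 1.* Given $N=n$, exchangeability of the amounts shows that the accumulated claims have the law of $X^\xi$, with $\xi$ independent of $(U_i)$. After equalization they have the law of $X^{\bar\xi}$. Since $\bar\xi\prec\xi$, we may condition on $N$ and $\xi$ and apply Theorem 1 with $g=u+p$. ∎

The same proof covers claim times drawn independently from a continuous, strictly increasing distribution function $G$ on $[0,1]$, provided that $p\circ G^{-1}$ satisfies (C).

### 3.2. Empirical distribution functions

*Proof of Corollary 2.* We have $(1/n,\dots,1/n)\prec x\prec(1/k,\dots,1/k,0,\dots,0)$, so Theorem 1 gives both inequalities. Taking $n=k+1$ gives the last assertion. ∎

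With the boundaries $t+\lambda$ and $t+\lambda\sqrt{t(1-t)}$, $\lambda\geq0$, we see that

$$\sup_t\,(F_n(t)-t)\qquad\text{and}\qquad\sup_{0<t<1}\frac{F_n(t)-t}{\sqrt{t(1-t)}}$$

are stochastically nonincreasing in $n$.

### 3.3. A convex boundary

Concavity cannot be dropped. Let $g(t)=t^2$ and $x_1+x_2=s<1$. The path stays below $g$ exactly when $U_1\ge\sqrt{x_1}$, $U_2\ge\sqrt{x_2}$ and $U_1\vee U_2\ge\sqrt s$. Hence

$$Q_g(x_1,x_2)=(1-\sqrt s)\big(1+\sqrt s-\sqrt{x_1}-\sqrt{x_2}\big).$$

This is *smallest* when $x_1=x_2$.

### 3.4. The concave majorants cannot be coupled

Let $K^x$ be the concave majorant of $X^x$. Theorem 1 does not come from a coupling in which $K^x\le K^y$. Take $x=(2,2)\prec y=(3,1)$ and a small $t>0$.

If one of the two jumps occurs before $4t/3$, then $K^x(t)>3/2$. This has probability $8t/3-O(t^2)$.

Suppose instead that the jump of size $3$ in $X^y$ occurs after $2t$, and that the later of the two jumps occurs after $6t$. Then $X^y$ lies below one of the lines $r\mapsto1+r/(2t)$ and $r\mapsto3r/(2t)$, so $K^y(t)\le3/2$. Hence $\mathbb P(K^y(t)>3/2)\le2t+36t^2$. For small $t$ this is less than $\mathbb P(K^x(t)>3/2)$.

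## 4. An invariant path transformation at a first passage time

### 4.1. Invariance

*Proof of Theorem 4.* It is enough to prove the identity with $V$ replaced by a fixed $v\in(0,\ell)$. Use Proposition 1 with $z=\eta$, and let $\mathcal A=\{A:v+t_A<\ell\}$. Up to a null set, $\{v+T<\ell\}$ is the disjoint union of the $\Omega_A$ with $A\in\mathcal A$.

For $A\in\mathcal A$ define the interval exchange

$$\pi_A(w)=\begin{cases}w+v,&0<w<t_A,\\ w-t_A,&t_A<w<t_A+v,\\ w,&t_A+v<w<\ell .\end{cases}$$

Up to finitely many points, this is a bijection of $(0,\ell)$ that preserves Lebesgue measure. Applied to every coordinate, it preserves the law of $(U_i,i\in I)$. On $\Omega_A$, the path $Z^v$ is the step function with jump times $\pi_A(U_i)$. The image of $\Omega_A$ is

$$\Omega'_A=\big\{\{i:v<U_i<v+t_A\}=A,\ \ h(r)-(Z_{v+r}-Z_v)\le\eta\text{ for }0\le r\le t_A\big\}.$$

Consequently

$$\mathbb E[F(v,Z^v);\Omega_A]=\mathbb E[F(v,Z);\Omega'_A].\tag{4}$$

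Now apply the pathwise argument of Proposition 1 to the step function $r\mapsto Z_{v+r}-Z_v$ and to $h$, both on $[0,\ell-v]$. It shows that, up to a null set, the events $\Omega_A'$ with $A\in\mathcal A$ are disjoint and have union $\{v+T_v<\ell\}$. Summing (4) over $\mathcal A$ finishes the proof. ∎

### 4.2. Concavity of passage times

The next lemma says that, on average, the running maximum of $Y$ spends more time in a low band than in a higher band of the same width. It is essential that this survives the restriction to $\{M\le b\}$.

**Lemma 1.** *Let $\eta\ge0$, $\varepsilon>0$ and $b\ge\eta+\varepsilon$. Put $\Lambda=\operatorname{Leb}\{v<\theta_\varepsilon:v+T_v=\ell\}$. Then*

$$\mathbb E[\theta_{\eta+\varepsilon}-\theta_\eta;\,M\le b]\le\mathbb E[\theta_\varepsilon-\Lambda;\,M\le b].$$

*Proof.* Recall that $T=\theta_\eta$. Fix $v\in(0,\ell)$ and consider the event

$$E_v=\{T+v<\theta_{\eta+\varepsilon},\ M\le b\}.$$

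On $E_v$ we have $v+T<\ell$ and $Y_T=\eta$. Also $Y\le\eta$ on $[0,T]$ and $Y\le\eta+\varepsilon$ on $[T,T+v]$. We bound $Y^v=h-Z^v$ on each of the three intervals in (1).

For $0\le r\le v$, convexity gives $h(r)\le h(T+r)-h(T)$. Thus

$$Y^v_r\le Y_{T+r}-Y_T\le\varepsilon .$$

For $0\le r\le T$, convexity gives $h(v+r)-h(r)\le h(v+T)-h(T)$. Thus

$$Y^v_{v+r}=Y_r+\big(h(v+r)-h(r)\big)-(Z_{T+v}-Z_T)\le Y_r+(Y_{T+v}-Y_T)\le\eta+\varepsilon .$$

On $[v+T,\ell]$ we have $Y^v=Y\le b$.

So on $E_v$ the transformed path stays at or below $\varepsilon$ up to time $v$, and at or below $b$ throughout. By Theorem 4,

$$\mathbb P(E_V)\le\mathbb P\big(V\le\theta_\varepsilon,\ M\le b,\ V+T_V<\ell\big).$$

Multiplying by $\ell$ and integrating out $V$ gives the two sides of the stated inequality. ∎

**Proposition 2.** *Let $\ell=1$ and $0\le a\le b$. Define*

$$\varphi(y)=\mathbb E[\theta_a\theta_y;\,M\le b],\qquad a\le y\le b .$$

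*If $z\ge a$, $\eta\ge0$, $\varepsilon>0$ and $z+\eta+\varepsilon\le b$, then*

$$\Delta:=\big[\varphi(z+\varepsilon)-\varphi(z)\big]-\big[\varphi(z+\eta+\varepsilon)-\varphi(z+\eta)\big]\ge0 .$$

*If $h$ is linear, then $\Delta\ge\mathbb E[\theta_a\Lambda_z;\,M\le b]$, where*

$$\Lambda_z=\operatorname{Leb}\{w\in[\theta_z,\theta_{z+\varepsilon}):Y\le Y_w+\eta\text{ on }[w,1]\}.$$

*Proof.* The event $\{\theta_z=1\}$ contributes nothing to $\Delta$. Split its complement into the events $\Omega_A$ of Proposition 1, and condition on $\Omega_A$ and $(U_i,i\in A)$. This determines $\theta_a$, because $a\le z$.

Mark the quantities associated with $\widetilde Y$ by a tilde. Then $\theta_{z+y}=t_A+\widetilde\theta_y$ for $y\ge0$, and $M\le b$ if and only if $\widetilde M\le b-z$. The conditional contribution to $\Delta$ is therefore

$$\theta_a\,\mathbb E\big[\widetilde\theta_\varepsilon-(\widetilde\theta_{\eta+\varepsilon}-\widetilde\theta_\eta);\ \widetilde M\le b-z\big].$$

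Since $b-z\ge\eta+\varepsilon$, Lemma 1 bounds this from below by $\theta_a\mathbb E[\widetilde\Lambda;\widetilde M\le b-z]\geq 0$.

If $h$ is linear, then $\widetilde T_v$ is the time that $\widetilde Y$ needs to rise by more than $\eta$ after time $v$, truncated at the horizon. Hence $\widetilde\Lambda\ge\Lambda_z$. ∎

## 5. Transfers between two jumps

### 5.1. The comparison theorem

*Proof of Theorem 1.* A *transfer* replaces two entries $x_1<x_2$ by $x_1+\varepsilon$ and $x_2-\varepsilon$, where $0<\varepsilon\le x_2-x_1$. A vector can be turned into any vector that it majorizes by finitely many transfers and permutations [Marshall, Olkin and Arnold (2011), Lemma 2.B.1]. Since $Q_g$ is symmetric, it suffices to show that a transfer does not decrease it.

Take $h$ and $a$ from (2). If $a<0$, then $Q_g$ vanishes before and after the transfer, so assume $a\ge0$. Use the notation of Section 2.2 with $\ell=1$ and $I=\{3,\dots,n\}$, and set $b=a+x_1+x_2$. By (3), $Q_g(x)$ is the probability that

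$$Y_r\le a+x_1\mathbf 1_{U_1\le r}+x_2\mathbf 1_{U_2\le r}\qquad\text{for all }r\in[0,1].$$

When $U_1<U_2$, this holds exactly if

$$U_1\le\theta_a,\qquad U_2\le\theta_{a+x_1},\qquad M\le b .$$

Given $Y$, the set of pairs $U_1<U_2$ satisfying the first two conditions has area $\theta_a\theta_{a+x_1}-\theta_a^2/2$. Adding the symmetric case $U_2<U_1$, we obtain

$$Q_g(x)=\varphi(a+x_1)+\varphi(a+x_2)-\varphi(a).\tag{5}$$

The transfer leaves $a$, $b$ and $Y$ unchanged, and hence also $\varphi$. By (5), it changes $Q_g$ by the quantity $\Delta$ of Proposition 2 with

$$z=a+x_1,\qquad\eta=x_2-x_1-\varepsilon .$$

Here $z+\eta+\varepsilon=a+x_2\le b$, so $\Delta\ge0$. ∎

### 5.2. The cases of equality

*Proof of Theorem 2.* Let $n$ be the length of $x$. We first show that $Q_g(x)=Q_g(\bar x)$ whenever one of the conditions fails. Note that $\bar x$ has smallest entry at least $m$.

If $s\ge u+c$, the path exceeds $g$ at its last positive jump, so both probabilities vanish. Assume from now on that $s<u+c$.

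If $u\ge s-m$, no crossing is possible before all $n$ jumps have occurred. Both probabilities then equal $1-((s-u)^+/c)^n$.

If $u\le m$, put $L=1+u/c$ and place the jumps at independent uniform times in $(0,L)$. By the ballot theorem [Takács (1967)], the resulting path stays below the line $ct$ with probability $1-s/(cL)$. On this event no jump occurs before time $u/c$, because every jump has size at least $u$. Shifting time by $u/c$ therefore gives

$$1-\frac{s}{cL}=L^{-n}Q_g(x).$$

The same identity holds for $\bar x$.

Now suppose that $m<u<s-m$. Label the entries so that $x_1=m$ and $x_2=\max_ix_i$, and make the transfer with $\varepsilon=(x_2-x_1)/2$. In the notation of Section 5.1,

$$h(r)=cr,\qquad a=u+c-s>0,\qquad z=a+x_1,\qquad\eta=\varepsilon .$$

The new vector still majorizes $\bar x$. By Theorem 1, it is enough to prove that $\Delta>0$.

Consider the event $H=\{z<M<z+2\varepsilon\}$. The inequality $u<s-m$ gives $z<c$. The inequality $m<u$ gives

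$$Y_1=a+x_1+x_2-u<z+2\varepsilon .$$

Choose $w\in(0,1)$ and $\delta>0$ with $w+\delta<1$ and $z<cw<c(w+\delta)<z+2\varepsilon$. If all $U_i$ with $i\geq 3$ lie in $(w,w+\delta)$, then

$$cw\le M\le\max\{c(w+\delta),Y_1\}.$$

Thus $\mathbb P(H)>0$.

On $H$ we have $M\le b$ and $\theta_a\ge a/c>0$. Moreover, the interval

$$J=\big(\max\{z,M-\varepsilon\},\ \min\{M,z+\varepsilon\}\big)$$

is nonempty. Pick $y\in J$. For all $r$ in a short interval to the right of $\theta_y$, we have $\theta_z\le r<\theta_{z+\varepsilon}$ and $Y_r\in J$, so that $M<Y_r+\eta$. Hence $\Lambda_z>0$ on $H$, and Proposition 2 gives $\Delta>0$. ∎

## 6. Processes with exchangeable increments

In this section the entries of $\beta$ may be listed in any order.

### 6.1. Sufficiency

*Proof that 1 implies 2 in Theorem 3.* Fix $g$ satisfying (C), and put $S(f)=\sup_t(f(t)-g(t))$. We show that $S(B^{\sigma,\beta})$ is stochastically smaller than $S(B^{\sigma',\beta'})$. The functional $S$ is continuous in the Skorohod topology, and stochastic order is preserved by weak limits.

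Suppose first that $\sigma=\sigma'=0$ and that $\beta$ and $\beta'$ are finite vectors. Let $\beta'$ have length $n'$ and sum $s$, and put $D=s-\sum_i\beta_i\ge0$. For $N\ge n'$, form $\beta^N$ by appending to $\beta$ a total of $N$ entries equal to $D/N$.

We claim that $\beta^N\prec\beta'$. The sums agree. For $u\ge D/N$ the new entries do not contribute to $\sum_i(\beta^N_i-u)^+$. For $0<u<D/N$,

$$\sum_i(\beta_i^N-u)^+\le s-Nu\le s-n'u\le\sum_i(\beta'_i-u)^+ .$$

This proves the claim.

Theorem 1, applied to the boundaries $g(t)+st+y$ with $y\in\mathbb R$, now shows that $S(B^{0,\beta^N})$ is stochastically smaller than $S(B^{0,\beta'})$. The appended entries contribute a copy of $D(F_N(t)-t)$, which tends to zero uniformly. Letting $N\to\infty$ settles the finite case.

In general, form $\gamma^k$ from the $k$ largest entries of $\beta$ and $k$ entries equal to $\sigma/\sqrt k$. Form $\gamma'^{\,k}$ from the $k$ largest entries of $\beta'$, $k$ entries equal to $\sigma/\sqrt k$, and $k$ entries equal to $\sqrt{(\sigma'^2-\sigma^2)/k}$. Truncation preserves $\prec_w$, by its description through partial sums. So does appending the same entries to both vectors, or further entries to the larger one. Thus $\gamma^k\prec_w\gamma'^{\,k}$.

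By Donsker's theorem for empirical processes and the convergence of Kallenberg's series,

$$B^{0,\gamma^k}\Rightarrow B^{\sigma,\beta},\qquad B^{0,\gamma'^{\,k}}\Rightarrow B^{\sigma',\beta'} .$$

The finite case gives the result. ∎

*Proof of Corollary 3.* Let $L$ be the Lévy process. Given $L_1$ and its jump sizes $\beta$ on $[0,1]$, it has the law of $L_1t+B^{\sigma,\beta}_t$. Condition also on $N$ and on the claims $\xi$, whose sum is $s$. The two perturbed claim processes are then $(s+L_1)t$ plus bridges with the same $\sigma$ and with jumps $(\beta,\bar\xi)\prec_w(\beta,\xi)$. Apply the implication just proved with $g(t)=u+p(t)-(s+L_1)t$. ∎

### 6.2. Necessity

Clearly 2 implies 3 in Theorem 3. For a process $B$ and $u,c>0$, write

$$\psi_B(u,c)=\mathbb P(B_t>u+ct\text{ for some }t\in[0,1]).$$

We use three estimates. The first is the classical formula

$$\psi_{\sigma B^\circ}(u,c)=\exp\big(-2u(u+c)/\sigma^2\big),\tag{6}$$

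read as $0$ when $\sigma=0$.

Second, for a finite vector $x$ with sum $s$,

$$\sup_{u>0}\psi_{B^{0,x}}(u,c)=O(1/c),\qquad\lim_{c\to\infty}c\,\psi_{B^{0,x}}(u,c)=\sum_i(x_i-u)^+ .\tag{7}$$

Indeed, a crossing requires a jump before time $s/c$. Two such jumps occur with probability $O(c^{-2})$. If $U_i$ is the only such jump time, there is a crossing exactly when $U_i<(x_i-u)/(c+s)$.

Third, if $\sum_i\beta_i^2=\kappa$, then

$$\psi_{B^{0,\beta}}(u,c)\le\frac{\kappa}{uc}.\tag{8}$$

To see this, put $\tau=t/(1-t)$. The process $N_\tau=B^{0,\beta}_t/(1-t)$ is a martingale with $\mathbb EN_\tau^2=\kappa\tau$, and a crossing forces $N_\tau>u+c\tau$ for some $\tau$. The inequality of Birnbaum and Marshall (1961) states that $\mathbb P(|N_\tau|\ge q(\tau)\text{ for some }\tau)\le\int_0^\infty\kappa\,q(\tau)^{-2}\,d\tau$ for positive, continuous, nondecreasing $q$. Taking $q(\tau)=u+c\tau$ gives (8).

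*Proof that 3 implies 1 in Theorem 3.* Write $B=B^{\sigma,\beta}$ and $B'=B^{\sigma',\beta'}$, so that $\psi_B\le\psi_{B'}$. Decompose

$$B'=\sigma'B^\circ+J_k+R_k,$$

where $J_k$ consists of the $k$ largest compensated jumps. The remainder $R_k$ has $\kappa_k=\sum_{i>k}\beta_i'^2\to0$. If $\lambda_1,\lambda_2,\lambda_3>0$ have sum $1$, then

$$\psi_{B'}(u,c)\le\psi_{\sigma'B^\circ}(\lambda_1u,\lambda_1c)+\psi_{J_k}(\lambda_2u,\lambda_2c)+\frac{\kappa_k}{\lambda_3^2uc}.\tag{9}$$

Fix $u>0$, multiply (9) by $c$, and let $c\to\infty$. Then let $k\to\infty$, and finally $\lambda_2\to1$. By (6) and (7),

$$\limsup_{c\to\infty}c\,\psi_{B'}(u,c)\le\sum_i(\beta_i'-u)^+ .$$

By Section 6.1, $\psi_B$ is at least the crossing probability for any finite subfamily of the jumps $\beta$. So (7) gives

$$\liminf_{c\to\infty}c\,\psi_B(u,c)\ge\sum_i(\beta_i-u)^+ .$$

Hence $\beta\prec_w\beta'$.

Next take $u=1/c$ in (9). Let $c\to\infty$, then $k\to\infty$, and then $\lambda_1\to1$. This gives

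$$\limsup_{c\to\infty}\psi_{B'}(1/c,c)\le e^{-2/\sigma'^2}.$$

Section 6.1 also gives $\psi_B\ge\psi_{\sigma B^\circ}$, and $\psi_{\sigma B^\circ}(1/c,c)\to e^{-2/\sigma^2}$ by (6). Hence $\sigma\le\sigma'$. ∎
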